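\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hlog}[1]{H^{#1}_{\log}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Sharp wellposedness for NLS with white noise dispersion]{Sharp global wellposedness for periodic nonlinear Schr\"odinger equations with white noise dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

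\begin{document}

\begin{abstract}
We show that the equation
\[
i\,du=\Delta u\circ dW_t+\abs{u}^{p-1}u\,dt
\]
on the circle almost surely has a global flow on $L^2$ which is uniformly continuous on bounded sets if and only if $1<p<5$. At the critical power $p=5$ we determine exactly how much regularity is missing. The quintic equation is almost surely globally wellposed for data of any size with $\log^{1/4}(e+\abs{D})u_0\in L^2$, and uniform continuity fails for every smaller power of the logarithm. The global result rests on a bilinear Strichartz estimate in which the usual loss $\log N$ is divided by the logarithm of the frequency separation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
\left\{\begin{array}{l}
i\,du=\Delta u\circ dW_t+\abs{u}^{p-1}u\,dt,\\
u(0)=u_0,
\end{array}\right.
\end{equation}
on $\T=\R/2\pi\Z$, where $W$ is a real Brownian motion. The equation comes from models of optical fibers with random dispersion. The sign of the nonlinearity plays no role, since it is reversed by $(u,W)\mapsto(\bar u,-W)$.

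On the line, global wellposedness in $L^2$ was proved by de Bouard and Debussche~\cite{dBD} for $p<5$ and by Debussche and Tsutsumi~\cite{DT} for $p=5$. On the circle, Chouk and Gubinelli~\cite{CG} treated $p=3$, and Stewart~\cite{St} proved global wellposedness in $L^2$ for $1<p\le3$. Stewart also showed that the quintic solution map cannot be $C^5$ on $L^2$. Robert~\cite{Ro} later used the occupation measure of $W$ to transfer deterministic Strichartz estimates to modulated equations; see also~\cite{Me} for the cubic equation on $\T^2$.

The deterministic theory on the circle has changed considerably in the past year. Deng, Fan, Guo, Guo and Luo~\cite{DFGGL} proved a weak $L^6$ Strichartz estimate with no loss (see also~\cite{LY}), and deduced that the deterministic equation is wellposed in $L^2$ for $p<5$. For $p=5$, Skouloudis and Yu~\cite{SY} obtained global wellposedness in $H^s$, $s>0$, for small mass. Xu, Yang and Zhang~\cite{XYZ} proved the sharp short-time $L^6$ estimate and extended this to every mass in the defocusing case, and to mass below that of the ground state in the focusing case. These global results, like their two-dimensional predecessors by Herr and Kwak~\cite{HK1,HK2}, require a positive power of a derivative.

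\subsection{Main results}

Let $S(t)=e^{-iW_t\Delta}$ and $\cN(z)=\abs z^{p-1}z$. By a solution of~\eqref{eq:nls} we mean a function $u\in C_tL^2_x$ with $\cN(u)\in L^1_{t,\mathrm{loc}}L^1_x$ and
\[
u(t)=S(t)u_0-i\int_0^tS(t)S(s)^{-1}\cN(u(s))\,ds,
\]
where the identity is understood for each Fourier coefficient. All our results hold on a single event of probability one, which does not depend on the data.

We begin with the powers below five.

\begin{theorem}\label{thm:sub}
Let $1<p<5$. Almost surely, for every $u_0\in L^2$, equation~\eqref{eq:nls} has a unique global solution in $C_tL^2_x\cap L^{p+1}_{t,\mathrm{loc}}L^{p+1}_x$. It is adapted and conserves the $L^2$ norm. For every $T$, the map $u_0\mapsto u$ is Lipschitz from bounded subsets of $L^2$ to $C([0,T];L^2)$.
\end{theorem}

For $p\le3$ these are the solutions of~\cite{St}, which lie in $L^4_{t,\mathrm{loc}}L^4_x$. Theorem~\ref{thm:sub} follows quickly by combining~\cite{DFGGL} with the method of~\cite{Ro}. Our main result concerns the critical power. For $\beta\ge0$, let $\Hlog\beta$ be the space with norm
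\[
\norm f_{\Hlog\beta}^2=\sum_{k\in\Z}\log^{2\beta}(e+\abs k)\,\abs{\hat f(k)}^2 .
\]
Thus $\Hlog0=L^2$, and $H^s\subset\Hlog\beta$ for all $s>0$ and all $\beta$.

\begin{theorem}\label{thm:quintic}
Let $p=5$, and let $X=\Hlog\beta$ with $\beta\ge\frac14$, or $X=H^s$ with $s>0$. Almost surely, for every $u_0\in X$, equation~\eqref{eq:nls} has a global solution $u\in C_tX\cap L^6_{t,\mathrm{loc}}L^6_x$. It is adapted, conserves the $L^2$ norm, and is unique in the space $Y^{1/4}([0,T])$ of Section~\ref{sec:prelim} for every $T$. The map $u_0\mapsto u$ from $X$ to $C([0,T];X)$ is locally Lipschitz for every $T$, and it is Lipschitz on any given ball if $T$ is small enough.
\end{theorem}

There is no restriction on the mass, although the dispersion takes the focusing sign as often as the defocusing one. Both theorems are sharp.

\begin{theorem}\label{thm:ill}
Suppose that $p=5$ and $0\le\beta<\frac14$, or that $p>5$ and $\beta\ge0$. There is $c>0$ with the following property. For every $r\in(0,1]$ there are deterministic data $f_N,\tilde f_N\in H^1$ and times $t_N\to0$ such that
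\[
\norm{f_N}_{\Hlog\beta},\ \norm{\tilde f_N}_{\Hlog\beta}\le r,\qquad \norm{f_N-\tilde f_N}_{\Hlog\beta}\to0,
\]
and almost surely, for all large $N$, the corresponding $H^1$ solutions exist on $[0,t_N]$ and satisfy
\[
\norm{u_N(t_N)-\tilde u_N(t_N)}_{\Hlog\beta}\ge cr .
\]
\end{theorem}

If wellposedness includes uniform continuity on balls for short times, we conclude that~\eqref{eq:nls} is globally wellposed in $L^2$ if and only if $p<5$, and that the quintic equation is globally wellposed in $\Hlog\beta$ if and only if $\beta\ge\frac14$. Theorem~\ref{thm:ill} also improves the failure of $C^5$ dependence in~\cite{St} to a failure of $C^1$ dependence. It does not exclude a quintic flow on $L^2$ which is merely continuous, and we do not settle whether such a flow exists.

\subsection{Plan of the proof and obstacles}

The difficult part is global existence in Theorem~\ref{thm:quintic}. If most of the mass lies below frequency $e^n$, the local theory works for a time of order $1/n$. We must therefore take about $n$ steps, and each step may multiply the mass at high frequencies by a constant. In $H^s$ this growth is paid for by multiplying the frequency threshold by a constant at each step, as in~\cite{HK1}. In $\Hlog{1/4}$ the mass $\sigma$ above frequency $e^n$ is only $o(n^{-1/2})$, and raising the threshold in this way hardly reduces it.

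We show instead that the mass at high frequencies at most doubles during all $n$ steps together. Up to small errors, an interaction which carries mass far above the threshold involves at least four frequencies above the threshold. If all six are above it, the relative growth is of order $n\sigma^2$. If one is below it, we use the bilinear estimate of Theorem~\ref{thm:bilinear}, and the relative growth is of order $\sigma\sqrt n\log n$. The square root reflects the size of Brownian local time. For data in $\Hlog{1/4}$, both quantities tend to zero along a sequence of values of $n$.

The bilinear estimate uses the iteration of efficient congruencing~\cite{Wo}, in the form given by Li~\cite{Li}, with an exponent that changes at each step. For Theorem~\ref{thm:ill} we use the familiar decoherence of phases~\cite{BGT}. A dilation averages out the noise, and the averaged equation has ground states, as in dispersion management~\cite{ZGJT}, which rotate arbitrarily fast. Failure of uniform continuity in $L^2$ for the deterministic mass-critical equation is proved on $\T^2$ in~\cite{HK2} and stated on $\T$ in~\cite{DFGGL}.

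Section~\ref{sec:prelim} contains the properties of $W$ and the function spaces, and Section~\ref{sec:strichartz} contains the Strichartz estimates. Theorems~\ref{thm:sub}, \ref{thm:quintic} and~\ref{thm:ill} are proved in Sections~\ref{sec:sub}, \ref{sec:quintic} and~\ref{sec:ill}.

\section{Notation and Preliminaries}\label{sec:prelim}

We give $\T$ and $\T^2$ their normalized measures, so that $\norm f_2^2=\sum_k\abs{\hat f(k)}^2$. The spectrum of $f$ is the support of $\hat f$. We write $P_{\ge\rho}$ and $P_{<\rho}$ for the sharp projections to $\abs k\ge\rho$ and $\abs k<\rho$. Implicit constants are deterministic. The symbol $C_W$ denotes a finite constant which may depend on the path $W$ and on a bounded time interval.

Let $\ell_t(w)$ be the jointly continuous local time of $W$. For $I=[s,t]$ put $\ell_I=\ell_t-\ell_s$, so that
\begin{equation}\label{eq:occ}
\int_I\Psi(W_\tau)\,d\tau=\int_\R\Psi(w)\ell_I(w)\,dw .
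\end{equation}
Almost surely, for every $T$,
\begin{equation}\label{eq:holder}
\abs{\ell_I(w)-\ell_I(w')}\le C_W\abs{w-w'}^{1/3}\qquad\text{for all }I\subset[0,T];
\end{equation}
see~\cite[Chapter VI, \S1]{RY}. For $0<h\le1$, we call $I$ an \emph{$h$-interval} if $\sup_w\ell_I(w)\le h$ and $W(I)$ has length at most $h$. A subinterval of an $h$-interval is an $h$-interval. By continuity, so is every sufficiently short subinterval of $[0,T]$.

\begin{lemma}\label{lem:partition}
There is an absolute constant $C_0$ such that the following holds almost surely. For all rational $0\le a<b$ and all sufficiently small dyadic $h$, the interval $[a,b]$ is a union of at most $C_0(b-a)h^{-2}$ consecutive $h$-intervals.
\end{lemma}

\begin{proof}
Let $t_0=a$. Let $t_{j+1}$ be the first time $t>t_j$ at which one of $\sup_w\ell_{[t_j,t]}(w)$, $\abs{W([t_j,t])}$ and $\sqrt{t-t_j}$ reaches $h$. By scaling and the strong Markov property, the variables $h^{-2}(t_{j+1}-t_j)\in(0,1]$ are independent and have a common law which does not depend on $h$. Let $\gamma>0$ be their mean, and let $J=\lceil2(b-a)/(\gamma h^2)\rceil$. By Chebyshev's inequality, the probability that $t_J<b$ is $O_{a,b}(h^2)$. The Borel--Cantelli lemma gives the result with $C_0=3/\gamma$.
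\end{proof}

From now on we fix a path with these properties.

We use the variation spaces of~\cite{HHK,HTT}, adapted to $S(t)$. For a right-continuous function $a$ on $I=[t_0,t_1]$, set
\[
\norm a_{V^2}^2=\sup_{t\in I}\abs{a(t)}^2+\sup_{s_0<\dots<s_n}\sum_{i}\abs{a(s_i)-a(s_{i-1})}^2 .
\]
A \emph{weight} is a continuous nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ such that $\mu(5\rho)\le d_\mu\,\mu(\rho)$ for some constant $d_\mu\geq 1$. For $u(t)=S(t)v(t)$, define
\[
\norm f_\mu^2=\sum_k\mu(\abs k)\abs{\hat f(k)}^2,\qquad
\norm u_{Y_\mu(I)}^2=\sum_k\mu(\abs k)\norm{\hat v(\cdot,k)}_{V^2}^2 .
\]
We write $Y$ when $\mu=1$, and $Y^{1/4}$ when $\mu(\rho)=\log^{1/2}(e+\rho)$. Clearly $\norm{S(t)f}_{Y_\mu}=\norm f_\mu$ and $\sup_t\norm{u(t)}_\mu\le\norm u_{Y_\mu}$. Frequency projections do not increase these norms. An element of $Y_\mu$ with continuous Fourier coefficients is continuous in time for $\norm\cdot_\mu$.

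\begin{lemma}\label{lem:transfer}
Let $u=Sv$ have spectrum in $\mathcal K\subset\Z$ and $\norm u_{Y(I)}\le1$. There are functions $u^j=Sv^j$, $j\ge0$, where $v^j$ is a step function with at most $4^j+1$ steps and values in $v(I)$, with the following property. Suppose that $r>2$, that $\Theta$ is measurable, and that
\[
\norm{\Theta\, S(t)f}_{L^r(I\times\T)}\le A\norm f_2
\]
for all $f$ with spectrum in $\mathcal K$. Then
\[
\norm{\Theta u}_{L^r}\lesssim_r A,\qquad \norm{\Theta(u-u^j)}_{L^r}\lesssim_r2^{-j(1-2/r)}A .
\]
The constants are uniform for $r\ge3$.
\end{lemma}

\begin{proof}
Let $s_0=t_0$, and let $s_{i+1}$ be the first time after $s_i$ at which $\norm{v(t)-v(s_i)}_2\ge2^{-j}$. There are at most $4^j$ such times. Set $v^j=v(s_i)$ from time $s_i$ until the next such time. Then $\norm{v(t)-v^j(t)}_2\le2^{-j}$. The function $v^{j+1}-v^j$ has $O(4^j)$ steps, each of norm $O(2^{-j})$. Applying the hypothesis on each step gives $\norm{\Theta(u^{j+1}-u^j)}_{L^r}\lesssim4^{j/r}2^{-j}A$, and likewise $\norm{\Theta u^0}_{L^r}\lesssim A$. Now sum in $j$.
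\end{proof}

For $F\in L^1(I\times\T)$, let $\cD F(t)=\int_{t_0}^tS(t)S(s)^{-1}F(s)\,ds$. Then
\begin{equation}\label{eq:dual}
\norm{\cD F}_{Y}\lesssim\sup_z\Bigl|\int_I\int_\T F\bar z\Bigr|,
\end{equation}
where $z$ has finite spectrum and $\norm z_Y\le1$. Indeed, choose a partition of $I$ for each of finitely many $k$, and let $\delta_{k,i}$ be the increments of the $k$th coefficient of $S^{-1}\cD F$. Let the $k$th coefficient of $S^{-1}z$ equal $\delta_{k,i}$ on the $i$th interval. Then $\iint F\bar z=\sum\abs{\delta_{k,i}}^2$ and $\norm z_Y^2\lesssim\sum\abs{\delta_{k,i}}^2$.

Finally, a solution $u\in L^{p+1}(I\times\T)$ satisfies
\begin{equation}\label{eq:fluxid}
\norm{P_{\ge\rho}u(t_1)}_2^2-\norm{P_{\ge\rho}u(t_0)}_2^2=2\im\int_I\int_\T\cN(u)\,\overline{P_{\ge\rho}u}.
\end{equation}
To see this, differentiate $\abs{\hat v(t,k)}^2$, sum over $\rho\le\abs k<R$, and use that $P_{<R}u\to u$ in $L^{p+1}$. The case $\rho=0$ is conservation of mass.

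\section{Strichartz estimates}\label{sec:strichartz}

Write $\cE f(w,x)=e^{-iw\Delta}f(x)$ for $(w,x)\in\T^2$. We use two deterministic results.

\begin{theorem}[{\cite[Theorem 1.1]{DFGGL} and \cite[Theorem 1.2(i)]{XYZ}}]
For all $f\in L^2$,
\begin{equation}\label{eq:weak}
\norm{\cE f}_{L^{6,\infty}(\T^2)}\lesssim\norm f_2 .
\end{equation}
If $f$ has spectrum in $[-N,N]$, $N\ge2$, and $J\subset\R$ is a bounded interval, then
\begin{equation}\label{eq:short}
\norm{\cE f}_{L^6(J\times\T)}^6\lesssim(1+\abs J\log N)\norm f_2^6 .
\end{equation}
\end{theorem}

Integrating~\eqref{eq:weak} over level sets gives
\begin{equation}\label{eq:Lq}
\norm{\cE f}_{L^q(\T^2)}^q\lesssim(6-q)^{-1}\norm f_2^q,\qquad2\le q<6 .
\end{equation}
By~\eqref{eq:occ} and Lemma~\ref{lem:transfer}, on an $h$-interval $I$ we therefore have
\begin{align}
\norm u_{L^q(I\times\T)}^q&\lesssim h(6-q)^{-1}\norm u_Y^q,\qquad 2<q<6,\label{eq:YLq}\\
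\norm{P_{<N}u}_{L^6(I\times\T)}^6&\lesssim(h+h^2\log N)\norm u_Y^6 .\label{eq:YL6}
\end{align}
The constant in~\eqref{eq:YLq} may depend on $q$, but is uniform for $3\le q<6$.

The next estimate shows that the product of two waves with separated frequencies is integrable slightly beyond the critical exponent $3$.

\begin{theorem}\label{thm:bilinear}
Let $N\ge1$ and $R\ge16N$, and put
\[
\Gamma=\frac{\log R}{\log(R/N)} .
\]
There is $r\in(3,4)$ with $r-3\sim\Gamma^{-1}$ such that
\[
\norm{\cE f\,\cE g}_{L^r(\T^2)}\lesssim\Gamma^{1/r}\norm f_2\norm g_2
\]
whenever $f$ has spectrum in $\{\abs k\ge R\}$ and $g$ has spectrum in $[-N,N]$.
\end{theorem}

\begin{proof}
Let $D=R/2$. For $0<d\le D$ and $4\le b\le5$, let $\cB(d,b)$ be the supremum of
\[
\int_{\T^2}\abs{\cE f}^2\abs{\cE g}^b
\]
over trigonometric polynomials with $\norm f_2=\norm g_2=1$, such that the spectrum of $g$ has diameter at most $d$ and lies at distance at least $D$ from that of $f$. If $d<1$, then $g$ has a single mode and $\cB(d,b)=1$.

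Let $0<\epsilon\le1$, and suppose that $b,b'\in[4,5]$ satisfy
\begin{equation}\label{eq:exponents}
b=2\theta+(6-\epsilon)(1-\theta),\qquad\theta=2/b' .
\end{equation}
We claim that, for $1\le d\le D$,
\begin{equation}\label{eq:recursion}
\epsilon\,\cB(d,b)\lesssim\bigl(\epsilon\,\cB(d^2/D,b')\bigr)^{\theta}.
\end{equation}

Translating both spectra by the same integer changes $\abs{\cE f}$ and $\abs{\cE g}$ by a measure preserving shear. We may thus assume that $g$ has spectrum in $[-d,d]$ and $f$ in $\{\abs k\ge D\}$. Fix a Schwartz function $\chi$ on $\R^2$ with $\hat\chi=1$ on $[-1,1]^2$. Fix also an integrable $\kappa\ge\abs\chi$ with $\hat\kappa$ supported in $[-1,1]^2$. For example, take a large multiple of $\abs\varphi^2*(1+\abs\cdot)^{-3}$, where $\hat\varphi$ is a bump function with small support. Put $\kappa_d(w,x)=d^3\kappa(d^2w,dx)$. Convolution with the corresponding rescaling of $\chi$ fixes $\cE g$, so Jensen's inequality gives
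\[
\abs{\cE g}^b\lesssim V:=\abs{\cE g}^b*\kappa_d .
\]
The function $V$ is nonnegative and has spectrum in $[-d^2,d^2]\times[-d,d]$. Hence two frequencies $k,k'$ of $f$ contribute to $\int\abs{\cE f}^2V$ only if $\abs{k-k'}\le d$ and $\abs{k^2-k'^2}\le d^2$. The first condition forces $k$ and $k'$ to have the same sign, and the second then gives $\abs{k-k'}\le d^2/(2D)$. Split $\R$ into intervals $J$ of length $d^2/D$, and let $f_J$ be the part of $f$ with spectrum in $J$. Only equal or adjacent intervals interact, so
\[
\int\abs{\cE f}^2V\le3\sum_J\int\abs{\cE f_J}^2V .
\]

Up to a constant, $V$ is an average of functions $\abs{\cE\tilde g}^b$, where the Fourier coefficients of $\tilde g$ and $g$ have the same moduli. By H\"older's inequality, \eqref{eq:exponents} and~\eqref{eq:Lq},
\begin{align*}
\int\abs{\cE f_J}^2\abs{\cE\tilde g}^b
&\le\Bigl(\int\abs{\cE\tilde g}^2\abs{\cE f_J}^{b'}\Bigr)^\theta\Bigl(\int\abs{\cE\tilde g}^{6-\epsilon}\Bigr)^{1-\theta}\\
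&\lesssim\norm{f_J}_2^2\,\cB(d^2/D,b')^\theta\,\epsilon^{\theta-1}.
\end{align*}
Summing over $J$ proves~\eqref{eq:recursion}.

Let $m\ge1$ be the least integer with $2^{m-1}\ge\Gamma$, and take $\epsilon=2^{-m-2}\sim\Gamma^{-1}$. Put $d_j=D(4N/R)^{2^j}$, so that $d_0=2N$ and $d_{j+1}=d_j^2/D$. Since $4N/R\le(N/R)^{1/2}$, we have $d_m<1$. Define
\[
x_0=2\epsilon,\qquad x_{j+1}=\frac{(4-\epsilon)x_j}{2-x_j},\qquad b_j=4-\epsilon+x_j .
\]
Then $(b,b')=(b_j,b_{j+1})$ satisfies~\eqref{eq:exponents}. As long as $x_j<2$, we have $x_{j+1}>x_j$ and
\[
\frac1{x_{j+1}}+\frac12\ge\frac12\Bigl(\frac1{x_j}+\frac12\Bigr).
\]
Since $1/x_0=2^{m+1}$, it follows that $x_j\le2/3$ and $b_j\in[4,5]$ for $j\le m$. By~\eqref{eq:recursion}, the numbers $X_j=\max\{1,\epsilon\cB(d_j,b_j)\}$ satisfy $X_j\le CX_{j+1}^{1/2}$. As $X_m=1$, we get $X_0\le C^2$. By Fatou's lemma, any $f,g$ of unit norm as in the statement satisfy
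\[
\int\abs{\cE f}^2\abs{\cE g}^{4+\epsilon}\lesssim\epsilon^{-1}.
\]

Finally, let $r=3+\epsilon/4$, $\vartheta=r/(4+\epsilon)$ and $q=r(2+\epsilon)/(4+\epsilon-r)$. Then $6-q=(\epsilon-\epsilon^2/4)/(1+3\epsilon/4)\sim\epsilon$, and
\[
\int\abs{\cE f\,\cE g}^r\le\Bigl(\int\abs{\cE f}^2\abs{\cE g}^{4+\epsilon}\Bigr)^\vartheta\Bigl(\int\abs{\cE f}^q\Bigr)^{1-\vartheta}\lesssim\epsilon^{-1}.\qedhere
\]
\end{proof}

We now derive the six-linear estimates needed for $p=5$. Set
\[
N_0=0,\qquad N_i=4^{2^i}\ \ (i\ge1),\qquad Q_i=P_{\ge N_i},
\]
and define
\[
\norm u_{Z_h(I)}^4=\sum_{i\ge0}(h+h^22^i)\norm{Q_iu}_{Y(I)}^4 .
\]
Since $\sum_i2^{i/2}\norm{Q_iu}_Y^2\sim\norm u_{Y^{1/4}}^2$, we have
\begin{equation}\label{eq:ZY}
\norm u_{Z_h}^4\lesssim h\norm u_{Y^{1/4}}^4 .
\end{equation}

\begin{prop}\label{prop:six}
Let $I$ be an $h$-interval and $u_1,\dots,u_6\in Y(I)$. Then
\begin{equation}\label{eq:six}
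\norm{u_1\cdots u_6}_{L^1(I\times\T)}\lesssim\norm{u_1}_Y\norm{u_2}_Y\prod_{j=3}^6\norm{u_j}_{Z_h}.
\end{equation}
If one factor has spectrum in $[-N,N]$ and another in $\{\abs k\ge R\}$, where $N\ge1$ and $R\ge16N$, then
\begin{equation}\label{eq:sep}
\norm{u_1\cdots u_6}_{L^1(I\times\T)}\lesssim h\,\frac{\log R}{\log(R/N)}\prod_{j=1}^6\norm{u_j}_Y .
\end{equation}
\end{prop}

\begin{proof}
We begin with~\eqref{eq:sep}, with $u_1,u_2$ as the separated factors. Theorem~\ref{thm:bilinear}, formula~\eqref{eq:occ}, and Lemma~\ref{lem:transfer} applied to each factor in turn give
\[
\norm{u_1u_2}_{L^r}\lesssim(h\Gamma)^{1/r}\norm{u_1}_Y\norm{u_2}_Y.
\]
We place the other four factors in $L^{4r'}$ and use~\eqref{eq:YLq}, noting that $6-4r'=2(r-3)/(r-1)\sim\Gamma^{-1}$.

For~\eqref{eq:six}, write
\[
\prod_ju_j=\sum_{i\ge0}\Bigl(\prod_jQ_iu_j-\prod_jQ_{i+1}u_j\Bigr),
\]
with convergence in measure. Let $\Pi_i=Q_i-Q_{i+1}$. The $i$th term is a sum of boundedly many products in which each factor carries one of $\Pi_i$, $\Pi_{i+1}$, $Q_{i+2}$, and at least one carries $\Pi_i$. If $Q_{i+2}$ occurs, we apply~\eqref{eq:sep} with $N=N_{i+1}$ and $R=N^2$. Otherwise we apply~\eqref{eq:YL6} to each factor. The $i$th term thus has $L^1$ norm $\lesssim(h+h^22^i)\prod_j\norm{Q_iu_j}_Y$. H\"older's inequality in $i$ finishes the proof.
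\end{proof}

The last estimate gives a gain for nonresonant interactions. For $k\in\Z^6$ with $k_1-k_2+\dots-k_6=0$, let $\Omega(k)=k_1^2-k_2^2+\dots-k_6^2$.

\begin{lemma}\label{lem:nonres}
Let $I\subset[0,T]$ be an $h$-interval, $N\ge1$ and $u_1,\dots,u_6\in Y(I)$. Suppose that one factor has spectrum in $[-N,N]$, and that $\abs{\Omega(k)}\ge N^2$ for all $k$ as above with each $k_i$ in the spectrum of $u_i$. Then
\[
\Bigl|\int_I\int_\T u_1\bar u_2u_3\bar u_4u_5\bar u_6\Bigr|\le C_WN^{-1/42}\prod_{i=1}^6\norm{u_i}_Y .
\]
\end{lemma}

\begin{proof}
Normalize the six norms to be $1$. If $g$ has spectrum in $[-N,N]$, then~\eqref{eq:weak} and $\norm{\cE g}_\infty\lesssim N^{1/2}\norm g_2$ give $\norm{\cE g}_7\lesssim N^{1/14}\norm g_2$. Throughout the proof we place the low frequency factor in $L^7$ and the other five in $L^{35/6}$.

Suppose first that $u_i=S(t)f_i$. The periodic function
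\[
\Psi(w)=\int_\T\cE f_1\,\overline{\cE f_2}\cdots\overline{\cE f_6}\,dx
\]
has $L^1$ norm $O(N^{1/14})$ and no frequencies in $(-N^2,N^2)$. Let $I'\subset I$ be an interval. By~\eqref{eq:holder}, the periodization of $\ell_{I'}$ is uniformly within $C_WN^{-2/3}$ of a trigonometric polynomial of degree less than $N^2$. Hence~\eqref{eq:occ} gives
\[
\Bigl|\int_{I'}\Psi(W_t)\,dt\Bigr|\le C_WN^{1/14-2/3}.
\]

In general, replace each $u_i$ by the function $u_i^j$ of Lemma~\ref{lem:transfer}. This changes the integral by $O(2^{-j/3}N^{1/14})$. The new integral splits into $O(4^j)$ integrals of the type just treated. Choosing $2^j\sim N^{2/7}$ gives the result.
\end{proof}

\section{Global wellposedness for \texorpdfstring{$p<5$}{p<5}}\label{sec:sub}

We prove Theorem~\ref{thm:sub}. Let $q=p+1\in(2,6)$, and let $I=[t_0,t_1]$ be an $h$-interval. By~\eqref{eq:dual} and~\eqref{eq:YLq},
\begin{equation}\label{eq:subdiff}
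\norm{\cD(\cN(u)-\cN(\tilde u))}_Y\lesssim_p h^{1/q}\bigl(\norm u_{L^q}+\norm{\tilde u}_{L^q}\bigr)^{p-1}\norm{u-\tilde u}_{L^q}.
\end{equation}
By~\eqref{eq:YLq} again, the right side is $\lesssim_p h(\norm u_Y+\norm{\tilde u}_Y)^{p-1}\norm{u-\tilde u}_Y$. If $\norm{u(t_0)}_2\le A$ and $hA^{p-1}$ is small, the Duhamel map is therefore a contraction on the ball of radius $2A$ in $Y(I)$. Its fixed point is a Lipschitz function of the data. The mass is conserved by~\eqref{eq:fluxid}, so the same $h$ can be used at every step. Finitely many $h$-intervals cover $[0,T]$, which gives global existence and the Lipschitz bound.

If two solutions in $L^q([0,T]\times\T)$ agree at $t_0$, then~\eqref{eq:YLq} and~\eqref{eq:subdiff} give
\[
\norm{u-\tilde u}_{L^q(I\times\T)}\le\tfrac12\norm{u-\tilde u}_{L^q(I\times\T)}
\]
for small $h$. This proves uniqueness.

For adaptedness, divide $[0,t]$ into $n$ equal intervals and run the Picard iteration on each in turn. For all large $n$ the iterations converge to $u$. Thus $u(t)$ is an iterated limit of measurable functions of $u_0$ and $W|_{[0,t]}$.\qed

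\section{Global wellposedness for \texorpdfstring{$p=5$}{p=5}}\label{sec:quintic}

We first construct local solutions. Let $I$ be an $h$-interval and $F=u_1\bar u_2u_3\bar u_4u_5$. A product of five functions with frequencies below $\rho/5$ has frequencies below $\rho$. Hence~\eqref{eq:dual} and~\eqref{eq:six} give
\[
\norm{P_{\ge\rho}\cD F}_Y\lesssim\sum_{j=1}^5\norm{P_{\ge\rho/5}u_j}_Y\prod_{j'\ne j}\norm{u_{j'}}_{Z_h}.
\]
Since $\norm u_{Y_\mu}^2=\mu(0)\norm u_Y^2+\int_0^\infty\norm{P_{\ge\rho}u}_Y^2\,d\mu(\rho)$, every weight satisfies
\begin{equation}\label{eq:tame}
\norm{\cD F}_{Y_\mu}\lesssim d_\mu^{1/2}\sum_{j=1}^5\norm{u_j}_{Y_\mu}\prod_{j'\ne j}\norm{u_{j'}}_{Z_h}.
\end{equation}

Let $\mu$ be the weight defining the space $X$ of Theorem~\ref{thm:quintic}, so that $Y_\mu\subset Y^{1/4}$. By~\eqref{eq:ZY} and~\eqref{eq:tame}, the Duhamel map is a contraction on the ball of radius $2A$ in $Y_\mu(I)$ when $\norm{u(t_0)}_X\le A$ and $hA^4$ is small. This gives local existence and Lipschitz dependence on balls. The same estimates give uniqueness in $Y^{1/4}$. By~\eqref{eq:six} the solution lies in $L^6$, so its mass is conserved.

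Every $u_0\in\Hlog{1/4}$ thus has a maximal solution on an interval $[0,T^*)$, and
\begin{equation}\label{eq:blowup}
T^*<\infty\quad\Longrightarrow\quad\norm{u(t)}_{\Hlog{1/4}}\to\infty\ \text{ as }t\to T^*.
\end{equation}

To follow the mass at high frequencies, define for $R>0$
\begin{equation}\label{eq:tail}
\cT_R(t)=\sum_k\min\Bigl\{1,\frac{\abs k}R\Bigr\}\abs{\hat u(t,k)}^2=\frac1R\int_0^R\norm{P_{\ge\rho}u(t)}_2^2\,d\rho,
\end{equation}
and let $\cT_0=M=\norm{u_0}_2^2$.

\begin{lemma}\label{lem:control}
There is an absolute constant $c_0>0$ with the following property. Let $I=[t_0,t_1]\subset[0,T^*)$ be an $h$-interval such that
\begin{equation}\label{eq:small}
\sum_{i\ge0}(h+h^22^i)\,\cT_{N_i}(t_0)^2\le c_0 .
\end{equation}
Then $\norm u_{Z_h(I)}\le1$, and $\norm u_{Y_\mu(I)}\le2\norm{u(t_0)}_\mu$ for every weight with $d_\mu\le5$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $S^{-1}u$ are absolutely continuous, and $u\in Y^{1/4}(I)$. By dominated convergence, $\zeta(t)=\norm u_{Z_h([t_0,t])}^4$ is continuous. Moreover, $\zeta(t_0)\le c_0$. If $\zeta(t)\le32c_0$ and $c_0$ is small, then~\eqref{eq:tame} gives
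\[
\norm u_{Y_\mu([t_0,t])}\le2\norm{u(t_0)}_\mu.
\]
Here we first use the bounded weight $\min\{\mu,A\}$ and then let $A\to\infty$. The choices $\mu=1$ and $\mu(\rho)=\min\{1,\rho/N_i\}$ now give $\zeta(t)\le16c_0$. The lemma follows by continuity.
\end{proof}

Lemma~\ref{lem:control} allows $\cT_R$ to grow by a factor of $4$ on $I$. The next proposition shows that the growth is much smaller when there is little mass above some frequency $N\ll R$.

\begin{prop}\label{prop:flux}
Let $I\subset[0,T]$ satisfy the hypotheses of Lemma~\ref{lem:control}. Let $N\ge1$, $K\ge10^4$ and $R=KN$. Then
\[
\abs{\cT_R(t_1)-\cT_R(t_0)}\le C_1\bigl(\alpha\,\cT_R(t_0)+K^{-1/2}\,\cT_N(t_0)\bigr),
\]
where $C_1$ is an absolute constant and
\begin{equation}\label{eq:alpha}
\begin{split}
\alpha={}&\sum_{i\ge0}(h+h^22^i)\,\cT_{\max\{N,N_i\}}(t_0)^2\\
&+hM\,\cT_N(t_0)\Bigl(1+\frac{\log N}{\log K}\Bigr)+C_WM^2N^{-1/42}.
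\end{split}
\end{equation}
\end{prop}

\begin{proof}
Let $\nu(\rho)=\norm{P_{\ge\rho}u}_{Y(I)}^2$. By Lemma~\ref{lem:control}, $\nu(\rho)\le4\cT_\rho(t_0)\le4M$. By~\eqref{eq:fluxid} and~\eqref{eq:tail},
\[
\cT_R(t_1)-\cT_R(t_0)=\frac2R\int_0^R\Phi_\rho\,d\rho,\qquad
\Phi_\rho=\im\int_I\int_\T u\bar uu\bar uu\,\overline{P_{\ge\rho}u}.
\]
One of the first five factors must have frequency at least $\rho/5$. So~\eqref{eq:six} gives $\abs{\Phi_\rho}\lesssim\nu(\rho/5)$ for every $\rho$. Let $\rho_0=\sqrt KN\ge100N$. Lemma~\ref{lem:control}, with the weight $\min\{1,\rho/N\}$, yields
\begin{equation}\label{eq:lowrho}
\frac1R\int_0^{\rho_0}\abs{\Phi_\rho}\,d\rho\lesssim K^{-1/2}\cT_N(t_0).
\end{equation}

Now let $\rho\ge\rho_0$. Write $u=u_{\rm lo}+u_{\rm mid}+u_{\rm hi}$, according as $\abs k<N$, $N\le\abs k<10N$ or $\abs k\ge10N$, and expand the first five factors. The cases below refer to these five factors. Terms with no high factor vanish, because $50N<\rho$.

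\emph{Case 1: no low factor.} By~\eqref{eq:six}, these terms are
\[
\lesssim\nu(\rho/5)\norm{P_{\ge N}u}_{Z_h}^4.
\]

\emph{Case 2: one or two low factors.} We apply~\eqref{eq:sep} to a low factor and $P_{\ge\rho}u$. One of the five factors has frequency at least $\rho/5$, and two others have frequency at least $N$. These terms are therefore
\[
\lesssim h\,\frac{\log\rho}{\log(\rho/N)}\,M\nu(N)\nu(\rho/5)\lesssim h\Bigl(1+\frac{\log N}{\log K}\Bigr)M\nu(N)\nu(\rho/5).
\]

\emph{Case 3: three low and two high factors.} Including the sixth factor, there are three frequencies $k,k',k''$ of size at least $10N$. If they enter $\Omega$ with the same sign, then $\abs\Omega\ge297N^2$. Otherwise we may label them so that $d=k+k'-k''$ satisfies $\abs d\le3N$ and their contribution to $\pm\Omega$ is
\[
k^2+k'^2-k''^2=d^2-2(k-d)(k'-d).
\]
Then $\abs\Omega\ge98N^2-9N^2-3N^2$. By Lemma~\ref{lem:nonres}, these terms are at most $C_WN^{-1/42}M^2\nu(\rho/5)$.

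\emph{Case 4: at least three low factors and exactly one high factor, which is conjugated.} The high factor and the sixth factor enter $\Omega$ with the same sign. Thus $\abs\Omega\ge\rho^2-103N^2\ge N^2$, and the bound of Case~3 holds.

\emph{Case 5: at least three low factors and exactly one high factor, which is not conjugated.} These terms add up to
\[
\im\int_I\int_\T V\,u_{\rm hi}\,\overline{P_{\ge\rho}u},\qquad
V=3\abs{u_{\rm lo}}^4+12\abs{u_{\rm lo}}^2\re(u_{\rm lo}\bar u_{\rm mid}).
\]
Since $V$ is real, we may replace $u_{\rm hi}$ by $P_{<\rho}u_{\rm hi}$. Since $V$ has spectrum in $[-13N,13N]$, we may then restrict both of the remaining factors to $\bigl|\abs k-\rho\bigr|\le13N$. Let $\tilde P_\rho$ denote this projection. By~\eqref{eq:six}, the contribution is $\lesssim\norm{\tilde P_\rho u}_Y^2$.

Together, the five cases give
\[
\abs{\Phi_\rho}\lesssim\alpha\,\nu(\rho/5)+\norm{\tilde P_\rho u}_Y^2\qquad(\rho\ge\rho_0).
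\]
The square of the $Y$ norm is a sum over frequencies. Hence Fubini's theorem and Lemma~\ref{lem:control} give
\[
\frac1R\int_0^R\nu(\rho/5)\,d\rho\lesssim\cT_R(t_0),\qquad
\frac1R\int_{\rho_0}^R\norm{\tilde P_\rho u}_Y^2\,d\rho\le\frac{26N}R\nu(N)\lesssim\frac{\cT_N(t_0)}K .
\]
With~\eqref{eq:lowrho}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
Let $u_0\in\Hlog{1/4}$, and suppose that $T^*<\infty$. Fix an absolute constant $K_0\ge10^4$ such that
\begin{equation}\label{eq:K0}
2C_1\sum_{j\ge1}K_0^{-j/4}\le\tfrac12 .
\end{equation}
Let $\eta\in(0,1]$ be a small constant depending only on $M$, to be chosen below. Take rational numbers $0\le a<T^*<b$ with $b-a\le\eta/(4C_0)$.

We use the frequency envelope (compare~\cite{Tao})
\[
\sigma(R)=\sum_k\min\Bigl\{1,\frac{\abs k}R\Bigr\}^{1/4}\abs{\hat u(a,k)}^2 .
\]
It is nonincreasing, and it satisfies
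\begin{equation}\label{eq:envelope}
\cT_R(a)\le\sigma(R),\qquad\sigma(N)\le K^{1/4}\sigma(KN)\quad(K\ge1).
\end{equation}
Put $\epsilon_i=2^{i/2}\sigma(N_i)$ for $i\ge1$. Since
\[
\sum_{i\ge1}2^{i/2}\min\{1,\abs k/N_i\}^{1/4}\lesssim\log^{1/2}(e+\abs k),
\]
we have $\sum_i\epsilon_i<\infty$. The harmonic series diverges, so there is a sequence of integers $m\to\infty$ along which
\begin{equation}\label{eq:goodm}
m\,\epsilon_m\to0 .
\end{equation}
Below, $m$ is a large member of this sequence, and $o(1)$ refers to this limit.

Set $n=2^m$, and choose a dyadic $h$ with $\eta/4<h^2n\le\eta$. By Lemma~\ref{lem:partition}, $[a,b]$ is a union of at most $n$ consecutive $h$-intervals. Given $b'\in(a,T^*)$, we therefore have a partition $a=t_0<\dots<t_J=b'$ into $h$-intervals with $J\le n$. Let
\[
R_j=K_0^jN_m\qquad(0\le j\le J),
\]
and note that $\log R_j\lesssim n$. We prove by induction on $j$ that
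\begin{equation}\label{eq:induction}
\cT_R(t_j)\le2\sigma(R)\qquad\text{for all }R\ge R_j .
\end{equation}
The case $j=0$ is part of~\eqref{eq:envelope}.

We first check that~\eqref{eq:induction} implies~\eqref{eq:small} at time $t_j$. Since $R_j\ge N_m$, splitting the sum at $i=m$ gives
\begin{equation}\label{eq:highsum}
\sum_{i\ge0}(h+h^22^i)\,\cT_{\max\{R_j,N_i\}}(t_j)^2\lesssim(hm+\eta)\frac{\epsilon_m^2}n+\frac1n\sum_{i\ge m}\epsilon_i^2=\frac{o(1)}n .
\end{equation}
This controls the terms of~\eqref{eq:small} with $N_i\ge R_j$. The other terms have $2^i\lesssim n$, so their sum is $\lesssim M^2(hm+\eta)$. As $hm=o(1)$, we obtain~\eqref{eq:small} if $\eta$ is small in terms of $M$ and $m$ is large.

Now assume~\eqref{eq:induction} for all $j<l$, and let $R\ge R_l$. For each $j<l$, apply Proposition~\ref{prop:flux} on $[t_j,t_{j+1}]$ with $N=R_j$ and $K=R/R_j\ge K_0^{l-j}$. Let $\alpha_j$ be the corresponding quantity~\eqref{eq:alpha}. By~\eqref{eq:envelope} and~\eqref{eq:induction},
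\[
K^{-1/2}\cT_{R_j}(t_j)\le2K_0^{-(l-j)/4}\sigma(R).
\]
Summing over $j$ and using~\eqref{eq:K0}, we get
\[
\cT_R(t_l)\le\Bigl(\frac32+2C_1\sum_{j<l}\alpha_j\Bigr)\sigma(R).
\]
The first term of $\alpha_j$ is bounded in~\eqref{eq:highsum}. For the second, we have $h\cT_{R_j}(t_j)\le2h\sigma(N_m)\le2\epsilon_m/n$. Therefore
\begin{align*}
\sum_{j<l}\alpha_j&\lesssim o(1)+\frac{M\epsilon_m}n\sum_{j<l}\Bigl(1+\frac n{l-j}\Bigr)+C_WM^2n\,4^{-n/42}\\
&\lesssim o(1)+Mm\,\epsilon_m .
\end{align*}
By~\eqref{eq:goodm} this tends to zero, uniformly in $l$, $R$ and $b'$. The induction thus closes for one large $m$, which does not depend on $b'$.

Lemma~\ref{lem:control} now applies on every $[t_j,t_{j+1}]$ with the weight $\log^{1/2}(e+\rho)$. It gives
\[
\norm{u(b')}_{\Hlog{1/4}}\le2^n\norm{u(a)}_{\Hlog{1/4}}\qquad\text{for all }b'\in(a,T^*).
\]
This contradicts~\eqref{eq:blowup}, so $T^*=\infty$.

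Finally, let $u_0\in X$, let $\mu$ be the weight of $X$, and fix $T$. We know that $u\in Y^{1/4}([0,T])$. By~\eqref{eq:ZY} and~\eqref{eq:tame}, applied with truncations of $\mu$, we have $\norm u_{Y_\mu(I)}\le2\norm{u(t_0)}_X$ on every $h$-interval $I=[t_0,t_1]\subset[0,T]$, provided that $h$ is small. Thus $u\in Y_\mu([0,T])$. Iterating the local theory finitely many times gives Lipschitz dependence on a neighborhood of $u_0$. Adaptedness follows as in Section~\ref{sec:sub}.
\end{proof}

\section{Illposedness for \texorpdfstring{$p\ge5$}{p>=5}}\label{sec:ill}

It remains to prove Theorem~\ref{thm:ill}. Let $p\ge5$, and define
\[
\cF(w,f)=e^{iw\Delta}\cN(e^{-iw\Delta}f),\qquad\cR(f)=\frac1{2\pi}\int_0^{2\pi}\cF(w,f)\,dw .
\]
For a large integer $N$, let $A=1-N^{-2}\Delta$, and give $H^1$ the norm $\norm f_{(N)}=\norm{A^{1/2}f}_2$. Then $\norm{\cE f}_\infty\lesssim N^{1/2}\norm f_{(N)}$. Since $\cN$ is $C^2$, the maps $\cF(w,\cdot)$ and $\cR$ are bounded and Lipschitz in this norm on the ball of radius $3$, with constants $O(N^{p/2})$. Put
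\[
\lambda_N=\log N\quad(p=5),\qquad\lambda_N=N^{(p-5)/2}\quad(p>5).
\]

\begin{prop}\label{prop:ground}
If $\norm f_{(N)},\norm{\tilde f}_{(N)}\le\delta$, then
\begin{equation}\label{eq:RLip}
\norm{\cR(f)-\cR(\tilde f)}_{(N)}\lesssim\lambda_N\delta^{p-1}\norm{f-\tilde f}_{(N)} .
\end{equation}
Moreover, there are $\phi\in H^1$ and $\gamma\sim\lambda_N$ such that
\[
\norm\phi_{(N)}=1,\qquad\norm\phi_2\gtrsim1,\qquad\cR(\phi)=\gamma A\phi .
\]
\end{prop}

\begin{proof}
Let $B=\abs{\cE f}+\abs{\cE\tilde f}$. By~\eqref{eq:weak}, the decreasing rearrangement of $\cE g$ is $\lesssim s^{-1/6}\norm g_2$. It is also $\lesssim N^{1/2}\norm g_{(N)}$. Since
\[
\int_0^1s^{-1/3}\min\{s^{-1/6},N^{1/2}\}^{p-1}\,ds\sim\lambda_N,
\]
the Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{eq:rearr}
\int_{\T^2}B^{p-2}\abs{\cE g_0}\abs{\cE g_1}\abs{\cE g_2}\lesssim\lambda_N\delta^{p-2}\norm{g_0}_{(N)}\norm{g_1}_2\norm{g_2}_2 .
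\end{equation}
With $g=f-\tilde f$ and $G=\cN(\cE f)-\cN(\cE\tilde f)$, we have
\[
\abs G\lesssim B^{p-1}\abs{\cE g},\qquad\abs{\partial_xG}\lesssim B^{p-1}\abs{\cE\partial_xg}+B^{p-2}\abs{\cE g}\abs{\cE\partial_xf}.
\]
So~\eqref{eq:RLip} follows from~\eqref{eq:rearr} by duality.

The functional $\int_{\T^2}\abs{\cE f}^{p+1}$ is sequentially weakly continuous on $H^1$. It therefore attains its maximum $\gamma$ over $\norm f_{(N)}\le1$ at some $\phi$ of norm one. The Euler--Lagrange equation is $\cR(\phi)=\gamma A\phi$. Testing with $f=N^{-1/2}\sum_{\abs k\le N}e^{ikx}$ shows that $\gamma\gtrsim\lambda_N$. For $p=5$ this is Bourgain's lower bound $\norm{\cE f}_6^6\gtrsim\log N$ from~\cite{Bo}. For $p>5$ it holds because $\abs{\cE f}\gtrsim N^{1/2}$ when $\abs x\ll N^{-1}$ and $\abs w\ll N^{-2}$. On the other hand, \eqref{eq:rearr} gives $\gamma\lesssim\lambda_N\norm\phi_2^2$.
\end{proof}

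\begin{proof}[Proof of Theorem~\ref{thm:ill}]
We first exhibit the instability for the averaged equation $i\partial_tz=\cR(z)$. The map $\cR$ is homogeneous of degree $p$ and commutes with $e^{-isA}$ for all $s\in\R$. Hence
\[
z_\delta(t)=\delta\,e^{-it\delta^{p-1}\gamma A}\phi
\]
is a solution for every $\delta>0$. With a small constant $c_1=c_1(p,\beta)>0$, set
\[
\Lambda=\log\log N,\qquad\delta=c_1r(\log N)^{-\beta},\qquad\tilde\delta=\Bigl(1+\frac2\Lambda\Bigr)^{\frac1{p-1}}\delta,\qquad T_N=\frac\Lambda{\delta^{p-1}\gamma}.
\]
Our assumptions on $p$ and $\beta$ ensure that $T_N\to0$. Let $A_k=1+k^2/N^2$. Since $(\tilde\delta^{p-1}-\delta^{p-1})\gamma T_N=2$,
\[
\frac1{T_N}\int_0^{T_N}\norm{\delta^{-1}z_\delta-\tilde\delta^{-1}z_{\tilde\delta}}_2^2\,dt=\sum_k\Bigl(2-\frac{\sin2A_k}{A_k}\Bigr)\abs{\hat\phi(k)}^2\ge\norm\phi_2^2 .
\]
As $\tilde\delta/\delta\to1$, for large $N$ there is a deterministic $t_N\le T_N$ with
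\begin{equation}\label{eq:decohere}
\norm{z_\delta(t_N)-z_{\tilde\delta}(t_N)}_2\gtrsim\delta .
\end{equation}

We transfer this to~\eqref{eq:nls} by a dilation. Let $L=N^{3\lceil p\rceil+3}$ and $\cU f(x)=e^{iLx}f(2Lx)$. On the Fourier side one checks that
\[
S(t)\cU f(x)=e^{iLx+iL^2W_t}\,\cE f(4L^2W_t,\,2Lx+4L^2W_t).
\]
Thus $u=S(t)\cU v$ solves~\eqref{eq:nls} exactly when
\begin{equation}\label{eq:fast}
i\partial_tv=\cF(4L^2W_t,v),
\end{equation}
which is an ordinary differential equation in $H^1$. Let $v$ be its solution with $v(0)=\delta\phi$.

Suppose that $G$ is a continuous $2\pi$-periodic $H^1$-valued function of mean zero, and that $I\subset[0,1]$ is an interval. Apply~\eqref{eq:occ}, and compare $\ell_I$ with a constant on each period of $G(4L^2\,\cdot)$. By~\eqref{eq:holder},
\begin{equation}\label{eq:average}
\Bigl\|\int_IG(4L^2W_t)\,dt\Bigr\|_{(N)}\le C_WL^{-2/3}\sup_w\norm{G(w)}_{(N)} .
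\end{equation}
Let $t\le T_N$ be such that $\norm v_{(N)}\le2\delta$ on $[0,t]$. On this interval $v$ is Lipschitz in time with constant $O(N^{p/2})$. Freezing $v$ on intervals of length $L^{-1/3}$ and using~\eqref{eq:average} on each, we obtain
\[
\Bigl\|\int_0^t\bigl(\cF(4L^2W_s,v(s))-\cR(v(s))\bigr)\,ds\Bigr\|_{(N)}\le C_WN^pL^{-1/3}\le C_WN^{-1}.
\]
By~\eqref{eq:RLip} and Gronwall's inequality,
\[
\norm{v(t)-z_\delta(t)}_{(N)}\le C_WN^{-1}e^{C\Lambda}=o(\delta).
\]
By continuity, for large $N$ the solution $v$ exists on $[0,T_N]$ and satisfies this bound there. The same holds with $\tilde\delta$ in place of $\delta$.

Finally, $\cU$ sends the frequency $k$ to $L(2k+1)$, so
\[
(\log N)^\beta\norm f_2\lesssim\norm{\cU f}_{\Hlog\beta}\lesssim(\log N)^\beta\norm f_{(N)} .
\]
Take $f_N=\delta\,\cU\phi$ and $\tilde f_N=\tilde\delta\,\cU\phi$. If $c_1$ is small, both have $\Hlog\beta$ norm at most $r$, and their distance is $O(r/\Lambda)$. By~\eqref{eq:decohere}, the corresponding solutions are at distance $\gtrsim r$ at time $t_N$.
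\end{proof}

\end{document}
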